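\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sR}{\mathbb{R}}
\newcommand{\sE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pf}{\mathscr{P}}
\newcommand{\Sf}{\mathscr{S}}
\newcommand{\Cf}{\mathscr{C}}
\newcommand{\Df}{\mathscr{D}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
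\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{$N$-particle worldline measures\\ for general spacetimes and general observers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miller, Eckstein, Horodecki and Horodecki proved that a causal evolution of $N$-particle measures along a Cauchy foliation of a globally hyperbolic spacetime is induced by a measure on $N$-tuples of worldlines. We determine how far the restrictions on the spacetime and on the observer can be removed. On an arbitrary spacetime with a time function the theorem holds if the set of `break times', at which nested causal diamonds escape to infinity, is countable. This condition is also necessary, except for one particle in two dimensions. In particular, causal simplicity does not suffice. We then consider $N$-particle measures given on all smooth spacelike Cauchy hypersurfaces of a globally hyperbolic spacetime. We show that no-signalling is equivalent to causality. It implies that for each foliation there is a worldline measure which reproduces the full distribution on the leaves and the one-particle distributions on every hypersurface. For $N=1$ a single measure thus serves all observers, and the family is the flux of a unique conserved current. For $N\geq2$ any two distinct foliations can be incompatible.
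\end{abstract}

MSC classes: 53C50, 53C80, 28E99, 60B05

\section{Introduction}

A system of particles can be described by its distribution at each instant, or by a random collection of worldlines. The first description needs a notion of simultaneity and the second does not. A lifting theorem passes from the first to the second. For causal evolutions of measures such a theorem was proved by Miller \cite{Miller17} for one particle, and by Miller, Eckstein, Horodecki and Horodecki \cite[Theorem 22]{MEHH} for $N$ particles. Miller \cite{Miller21} later added, for $N=1$, an equivalent formulation through the continuity equation.

These results have two limitations. Firstly, the spacetime must be globally hyperbolic. The authors of \cite{MEHH} suggested that causal simplicity, or even stable causality, should be enough. Secondly, the data come from a single observer. The worldline measure can be evaluated in any other frame, but it is not unique, and nothing guarantees that it gives the distribution which the other observer actually finds. In this paper we address both limitations.

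We begin with an arbitrary spacetime carrying a continuous time function, that is, with any stably causal spacetime. We single out a set of real numbers, the \emph{break times}, and prove that the lifting theorem holds if and only if this set is countable (Theorem \ref{thm:A}). For one particle in two dimensions the condition is sufficient but not necessary. The criterion extends the theorem of \cite{MEHH} to spacetimes whose causal relation is not closed and whose causal diamonds are not compact. It also shows that the suggested extension to causally simple spacetimes is false: on a half of Minkowski spacetime it fails for every time function.

The closest earlier result outside global hyperbolicity is the lifting theorem of Beran et al.\ \cite[Theorem 2.43]{Octet}, used recently in \cite{GRZ}. It produces left-continuous causal paths in `forward spacetimes', where bounded increasing sequences of events converge. A single break time violates that assumption. Monotone lifts for closed partial orders go back to Kamae and Krengel \cite{KK}.

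We then return to globally hyperbolic spacetimes and let every observer supply data. Thus an $N$-particle measure is given on each smooth spacelike Cauchy hypersurface. Our only assumption is that what is seen on the common part of two hypersurfaces does not depend on the rest of them. We prove that this forces causality. We also prove that the lift along any foliation can be chosen so that each particle has the correct distribution on \emph{every} hypersurface (Theorem \ref{thm:B}). For one particle this is general covariance in the strongest sense. For two or more particles, one foliation cannot be replaced by two, even if only pair distributions are to be reproduced (Theorem \ref{thm:C}).

For one particle in Minkowski spacetime, with absolutely continuous measures, the step from this assumption to causality is due to De Rosa and Moretti \cite{DM}; see \cite{Cas} for achronal sets. Such families are constructed from conserved currents in \cite{DM,CDM25,CDM26}. Corollary \ref{cor:current} gives the converse for smooth spacelike Cauchy hypersurfaces. For several Dirac particles, worldline measures adapted to a foliation are supplied by the models of \cite{DGMZ}. That Bell correlations can obstruct a lift valid in all frames was discovered by Berndl, D\"urr, Goldstein and Zangh\`i \cite{BDGZ}, and Theorem \ref{thm:C} builds on their idea.

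Section \ref{sec:prelim} fixes the setting. Section \ref{sec:A} treats general spacetimes and Section \ref{sec:B} treats general observers. We close with some questions left open.

\section{$N$-particle measures and causal curves}\label{sec:prelim}

\subsection{Preliminaries: causality and couplings}

Throughout, $\M$ is a connected, time-oriented, smooth Lorentzian manifold of dimension $d\geq2$. The chronological and causal relations are denoted by $\ll$ and $\preceq$, and $J(p,q):=J^+(p)\cap J^-(q)$. A \emph{time function} is a continuous function strictly increasing along future-directed causal curves. A \emph{temporal function} is a smooth function with past-directed timelike gradient. We use freely that $\ll$ is open, that $p\ll q\preceq r$ and $p\preceq q\ll r$ each imply $p\ll r$, and that the intrinsic causal relation of a convex normal neighbourhood is closed in it \cite[Chapter 14]{ON}.

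We write $\Pf(X)$ for the Borel probability measures on $X$, with the narrow topology. For $\bx,\by\in\M^N$, the notation $\bx\preceq\by$ means that $x^j\preceq y^j$ for all $j$. This is a Borel relation \cite{EM}. For $\bmu,\bnu\in\Pf(\M^N)$ we write $\bmu\preceq\bnu$ if they admit a \emph{causal coupling}, that is, a coupling concentrated on $\{\bx\preceq\by\}$. The $j$-th marginal of $\bmu$ is $\mu^j$. Maps defined for one particle act on $N$-tuples componentwise.

Besides the Prokhorov and portmanteau theorems, we need two facts about Polish spaces.
\begin{enumerate}[(M1)]
\item Couplings of consecutive terms of a finite sequence of measures can be glued into one joint law \cite[Lemma 7.6]{Villani}.
\item If $f:X\to Y$ is continuous and $\nu\in\Pf(Y)$ is concentrated on $f(X)$, then $\nu=f_\sharp\sigma$ for some $\sigma\in\Pf(X)$. This follows from the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kechris}.
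\end{enumerate}

\subsection{Spaces of causal curves}

Fix a time function $\T$ and a nondegenerate interval $I$. Let $\Gamma^I$ be the space of continuous maps $\gamma:I\to\M$ with $\T\circ\gamma=\id_I$ and $\gamma(s)\preceq\gamma(t)$ for $s\leq t$. It carries the compact-open topology, and $\ev_t(\gamma):=\gamma(t)$.

\begin{definition}
An \emph{evolution} is a map $I\ni t\mapsto\bmu_t\in\Pf(\M^N)$ with $\bmu_t$ concentrated on $(\T^{-1}(t))^N$. It is \emph{causal} if $\bmu_s\preceq\bmu_t$ for $s\leq t$. A \emph{lift} is a measure $\bsigma\in\Pf((\Gamma^I)^N)$ such that $(\ev_t)_\sharp\bsigma=\bmu_t$ for all $t\in I$.
\end{definition}

For a Cauchy temporal function these are the notions of \cite{MEHH}, with the configuration spacetime embedded in $\M^N$. An evolution with a lift is causal, since $(\ev_s,\ev_t)_\sharp\bsigma$ is a causal coupling.

Let $\hM:=\M\cup\{\infty\}$ be the one-point compactification, and let $\rho$ be a metric inducing its topology. The next lemma replaces the compactness of causal diamonds.

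\begin{lemma}\label{lem:equi}
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that $p\preceq q$ and $\T(q)-\T(p)<\delta(\varepsilon)$ imply $\rho(p,q)<\varepsilon$.
\item $\Gamma^I$ is closed in $C(I,\M)$, hence Polish.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise there are $p_n\preceq q_n$ with $\T(q_n)-\T(p_n)\to0$, converging in $\hM$ to distinct points $p,q$. By time reversal we may assume $p\in\M$. Take a compact neighbourhood $K$ of $p$ which omits $q$ and lies in a convex normal neighbourhood. For large $n$, let $r_n$ be the first point at which a causal curve from $p_n$ to $q_n$ meets $\partial K$. A subsequence converges to some $r\in\partial K$. Then $p\preceq r\neq p$, so $\T(r)>\T(p)$. But $\T(r_n)\leq\T(q_n)\to\T(p)$, a contradiction.

(ii) Let $\gamma_n\to\gamma$ with $\gamma_n\in\Gamma^I$. Clearly $\T\circ\gamma=\id_I$. Fix $t$ and a convex normal neighbourhood $U$ of $\gamma(t)$. By (i), if $s<s'$ are close to $t$ and $n$ is large, every causal curve from $\gamma_n(s)$ to $\gamma_n(s')$ stays in $U$. Hence $\gamma(s)\preceq\gamma(s')$. Transitivity extends this to all $s<s'$.
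\end{proof}

\section{Causal evolution beyond global hyperbolicity}\label{sec:A}

\subsection{Break times}

\begin{definition}
A number $t$ is a \emph{break time} of $(\M,\T)$ if there are events
\[
p_1\ll p_2\ll\cdots\ll q_2\ll q_1
\]
such that $\T(p_n)\to t$, $\T(q_n)\to t$ and $p_n\to\infty$ in $\hM$. We call these events a \emph{witness} of $t$.
\end{definition}

The sequences $(p_n)$ and $(q_n)$ define ideal points in the sense of \cite{GKP}. A particle may leave spacetime along the first and return along the second, with no time elapsing and no violation of the causal order. If this happens at a random moment, it cannot be seen at any fixed instant. The following theorem says that this is the only obstruction to lifting.

\begin{theorem}\label{thm:A}
Let $\T$ be a time function on a spacetime $\M$ of dimension $d$, and let $N\geq1$.
\begin{enumerate}[(i)]
\item If $I$ contains at most countably many break times, then an evolution on $I$ is causal if and only if it has a lift.
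\item If there are uncountably many break times and $(N,d)\neq(1,2)$, then some causal evolution on a compact interval has no lift.
\end{enumerate}
\end{theorem}

A globally hyperbolic spacetime has no break times, because $J(p_1,q_1)$ is compact. Thus (i) contains \cite[Theorem 22]{MEHH}.

\subsection{Construction of the lift}

As in \cite{Miller17,MEHH}, we interpolate at finitely many times and pass to a limit. We take the limit in $\hM$, and the main task is to show that the limiting curves avoid $\infty$.

\begin{proof}[Proof of Theorem \ref{thm:A} (i)]
Let $(\bmu_t)_{t\in I}$ be causal.

\textbf{Step 1. A lift in the compactification.} Choose finite sets $F_1\subset F_2\subset\cdots\subset I$, each with at least two elements. Their union $D$ is to be dense in $I$ and to contain those endpoints of $I$ which belong to $I$. Put $I_n:=[\min F_n,\max F_n]$, so that $\bigcup_nI_n=I$.

Glue causal couplings along $F_n$ by (M1). Each resulting causal chain of events is interpolated by a curve in $\Gamma^{I_n}$. By (M2) there is $\bsigma_n\in\Pf((\Gamma^{I_n})^N)$ with $(\ev_t)_\sharp\bsigma_n=\bmu_t$ for $t\in F_n$. Extend the curves to $I$ by constants. They then belong to the set $E\subset C(I,\hM)$ of maps satisfying, for every $\varepsilon>0$,
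\[
|s-t|<\delta(\varepsilon)\quad\Rightarrow\quad\rho(\gamma(s),\gamma(t))\leq\varepsilon .
\]
This set is compact by the Arzel\`a--Ascoli theorem. Along a subsequence, $\bsigma_n\to\bsigma\in\Pf(E^N)$.

We have $(\ev_t)_\sharp\bsigma=\bmu_t$ for $t\in D$. Both sides are narrowly continuous in $t$ as measures on $\hM^N$; for the right side, apply Lemma \ref{lem:equi} (i) to causal couplings. Hence the equality holds for all $t\in I$. In particular,
\begin{equation}\label{eq:fixed}
\bsigma\{\gamma^j(t)=\infty\}=0\qquad\text{for each fixed }t\in I\text{ and each }j.
\end{equation}
Let $E_n$ be the closure of $\{\gamma\in E:\gamma|_{I_n}\in\Gamma^{I_n}\}$. These sets decrease, so $\bsigma$ is concentrated on $(\bigcap_nE_n)^N$. By Lemma \ref{lem:equi} (ii), an element of $\bigcap_nE_n$ which avoids $\infty$ belongs to $\Gamma^I$.

\textbf{Step 2. The limit respects futures and pasts.} We claim that $\bsigma$-almost surely each $\gamma=\gamma^j$ satisfies
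\begin{equation}\label{eq:chain}
I^-(\gamma(s))\subset I^-(\gamma(t)),\qquad I^+(\gamma(t))\subset I^+(\gamma(s))\qquad\text{for all }s<t\text{ in }D.
\end{equation}
This condition need not be closed, so we use the fact that the marginals are fixed.

Take $s<t$ in $D$ and $a\in\M$, and put $A:=I^+(a)$. Choose a continuous $f:\hM\to[0,1]$ with $\int|f-1_A|\,d(\mu_s^j+\mu_t^j)<\varepsilon$. The integrals of
\[
1_A(\gamma^j(s))\,\big(1-1_A(\gamma^j(t))\big)\qquad\text{and}\qquad f(\gamma^j(s))\,\big(1-f(\gamma^j(t))\big)
\]
differ by less than $\varepsilon$, both for $\bsigma$ and for $\bsigma_n$ with $n$ large. For such $\bsigma_n$ the first integral vanishes. The second integrand is continuous. Hence the first integral for $\bsigma$ is at most $2\varepsilon$, and so it vanishes too.

Thus almost surely $a\ll\gamma(s)$ implies $a\ll\gamma(t)$, for all $a$ in a countable dense subset of $\M$. If $b\ll\gamma(s)$, there is such an $a$ with $b\ll a\ll\gamma(s)$, whence $b\ll\gamma(t)$. This proves the first inclusion. The second follows by time reversal.

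\textbf{Step 3. Curves escape only at break times.} Almost surely each $\gamma=\gamma^j$ satisfies \eqref{eq:chain} and $\gamma(s)\in\T^{-1}(s)$ for all $s\in D$. Suppose that such a curve has $\gamma(t)=\infty$. Then $t\notin D$, so there are sequences $s_n\uparrow t$ and $t_n\downarrow t$ in $D$.

Choose inductively $p_n\ll\gamma(s_n)$ such that $p_{n-1}\ll p_n$, $\rho(p_n,\gamma(s_n))<1/n$ and $|\T(p_n)-s_n|<1/n$. This is possible because $I^+(p_{n-1})$ is a neighbourhood of $\gamma(s_n)$, by \eqref{eq:chain}. Dually, choose $q_n\gg\gamma(t_n)$ with $q_n\ll q_{n-1}$ and $|\T(q_n)-t_n|<1/n$. By \eqref{eq:chain} again, $p_n\ll\gamma(t_n)\ll q_n$. Also $p_n\to\gamma(t)=\infty$. Hence $t$ is a break time.

There are only countably many break times in $I$, and \eqref{eq:fixed} excludes each of them almost surely. Therefore $\bsigma$ is concentrated on $(\Gamma^I)^N$ and is a lift.
\end{proof}

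\begin{remark}
Suppose that all $\bmu_t$ are supported in $K^N$ for one compact $K\subset\M$. Then the curves of Step 1 lie in $K$ at the times in $D$, hence at all times. Such a causal evolution therefore has a lift whatever the break times are.
\end{remark}

\subsection{Evolutions without a lift}

\begin{proof}[Proof of Theorem \ref{thm:A} (ii)]
\textbf{Step 1. Splitting of diamonds.} Call a pair $(p,q)$ \emph{rich} if uncountably many break times have a witness with $p\ll p_1$ and $q_1\ll q$. Let $Z\subset\M$ be countable and dense. Given a witness of $t$ and an index $n$, we can choose $p',q'\in Z$ with
\[
p_n\ll p'\ll p_{n+1},\qquad q_{n+1}\ll q'\ll q_n .
\]
The tail of the witness lies between $p'$ and $q'$. For large $n$, the values $\T(p')$ and $\T(q')$ are close to $t$, and $J(p',q')$ lies in a small ball around $\infty$ by Lemma \ref{lem:equi} (i). Since $Z^2$ is countable, a rich pair exists.

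Let $(p,q)$ be rich and let $\varepsilon>0$. There are two disjoint open intervals of length less than $\varepsilon$, each containing uncountably many of the break times witnessed between $p$ and $q$. The same counting argument gives, for each of these intervals, a rich pair $(p',q')\in Z^2$ with the following properties: $p\ll p'\ll q'\ll q$, the values $\T(p'),\T(q')$ lie in the interval, and $J(p',q')$ lies within $\varepsilon$ of $\infty$.

\textbf{Step 2. Two trees.} Iterating, we obtain rich pairs $(p_w,q_w)$ indexed by finite binary words, with
\[
p_w\ll p_{wi}\ll q_{wi}\ll q_w\qquad(i=0,1).
\]
The intervals $I_w:=[\T(p_w),\T(q_w)]$ satisfy $I_{w0}\cap I_{w1}=\emptyset$. If $w$ has length $n\geq1$, then $I_w$ has length less than $1/n$ and $J(p_w,q_w)$ lies within $1/n$ of $\infty$. Join $p_w$ to $p_{wi}$ by a smooth timelike arc $\alpha_{wi}$, and $q_{wi}$ to $q_w$ by a smooth timelike arc $\beta_{wi}$.

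If $d\geq3$, we arrange that no $\alpha$-arc meets a $\beta$-arc. To do so, treat the words one at a time. At each stage the points $p_w$ and the $\alpha$-arcs chosen so far form a compact nowhere dense set $X^-$. The points $q_w$ and the $\beta$-arcs form another such set $X^+$, disjoint from $X^-$ by induction. Choose $Z$ disjoint from both, and add the four new points, which are distinct. Then add the four new arcs one by one. By transversality, since $d\geq3$, each can be moved off the opposite set by a $C^1$-small perturbation fixing its endpoints. Such a perturbation keeps it timelike.

Put $I:=I_\emptyset$. For an infinite binary sequence $u$, let $u|n$ be its initial word of length $n$, and let $t_u$ be the common point of the intervals $I_{u|n}$. The map $u\mapsto t_u$ is continuous and injective. Define $\gamma_u:I\to\hM$ as follows. Before $t_u$ it follows $\alpha_{u|1},\alpha_{u|2},\dots$, and after $t_u$ it follows $\dots,\beta_{u|2},\beta_{u|1}$, all parametrised by $\T$. Set $\gamma_u(t_u):=\infty$.

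On $I_{u|n}$ the curve $\gamma_u$ stays within $1/n$ of $\infty$, and outside $I_{u|n}$ it depends only on $u|n$. Hence $(u,t)\mapsto\gamma_u(t)$ is continuous. Moreover, $\gamma_u(s)\preceq\gamma_u(t)$ whenever $s\leq t$ are both different from $t_u$.

\textbf{Step 3. The evolution.} If $d\geq3$, put $\bx_u(t):=(\gamma_u(t),\dots,\gamma_u(t))$.

If $d=2$, then $N\geq2$, and we let the other particles record $u$. Take a smooth timelike arc from $I^-(p_\emptyset)$ to $I^+(q_\emptyset)$. A thin tubular neighbourhood of it is fibred by timelike arcs crossing all levels in $I$. A Cantor set of these fibres gives pairwise disjoint curves $c_u\in\Gamma^I$ depending continuously on $u$. Put $\bx_u(t):=(\gamma_u(t),c_u(t),\dots,c_u(t))$.

In both cases the sets
\[
G^-:=\{\bx_u(t):t<t_u\},\qquad G^+:=\{\bx_u(t):t>t_u\}
\]
are disjoint. They are closed in $\M^N$, being the intersections of $\M^N$ with the compact sets obtained by allowing $t=t_u$.

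Choose $u$ by fair coin tossing, and let $\bmu_t$ be the law of $\bx_u(t)$. For each $t$, the event $t_u=t$ has probability zero. Hence $(\bmu_t)_{t\in I}$ is an evolution, and the law of $(\bx_u(s),\bx_u(t))$ is a causal coupling for $s\leq t$.

Suppose there is a lift. Almost every tuple of curves then lies in $G^-\cup G^+$ at a countable dense set of times, hence at all times. It starts in $G^-$ and ends in $G^+$. This contradicts the connectedness of $I$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $\T$ be a time function on a globally hyperbolic spacetime $\M_0$. Remove a closed set $X$ such that $\T(X)$ is countable and $\M:=\M_0\setminus X$ is connected. A witness in $\M$ lies in a compact diamond of $\M_0$, so it accumulates at a point of $X$. All break times therefore belong to $\T(X)$, and every causal evolution on $\M$ has a lift.
\end{example}

\begin{example}\label{ex:half}
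The half-space $\M:=\{x_1>0\}$ of Minkowski spacetime, with coordinates $x_0,\dots,x_{d-1}$, is convex and hence causally simple. Let $\T$ be any time function on it. For $s\in\sR$ put
\[
p_n(s):=(s-\tfrac2n,\tfrac1n,0,\dots,0),\qquad q_n(s):=(s+\tfrac2n,\tfrac1n,0,\dots,0).
\]
The monotone limits $\T_-(s):=\lim\T(p_n(s))$ and $\T_+(s):=\lim\T(q_n(s))$ satisfy $\T_-(s)\leq\T_+(s)<\T_-(s')$ for $s<s'$. Hence $\T_-(s)=\T_+(s)$ for all but countably many $s$. The common values are distinct break times. By Theorem \ref{thm:A} (ii), the lifting theorem fails for $(N,d)\neq(1,2)$.
\end{example}

The exception in Theorem \ref{thm:A} (ii) is necessary. In Example \ref{ex:half} take $(N,d)=(1,2)$ and $\T=x_0$. Given a causal evolution, let $\xi_v(t)>0$ be the $v$-quantile of $x_1$ at time $t$, for $v\in(0,1)$. A causal coupling moves $x_1$ by at most $|t-s|$, so $|\xi_v(t)-\xi_v(s)|\leq|t-s|$. The curves $t\mapsto(t,\xi_v(t))$, with $v$ uniformly distributed, form a lift.

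\section{Evolution seen by all observers}\label{sec:B}

\subsection{Locality and causality}

From now on $\M$ is globally hyperbolic, and $\Sf$ is the set of its smooth spacelike Cauchy hypersurfaces. A temporal function is \emph{Cauchy} if it takes all real values along every inextendible causal curve. By a \emph{foliation} we mean the family of level sets of a Cauchy temporal function. We use the following known facts.
\begin{enumerate}[(G1)]
\item Each $S\in\Sf$ is the zero set of a Cauchy temporal function $\T_S$ \cite[Theorem 1.2]{BS}. We fix one for each $S$.
\item The relation $\preceq$ is closed, and $J^\pm(K)\cap J^\mp(S)$ is compact for compact $K$ and $S\in\Sf$ \cite{ON,Miller17}.
\item If $p\not\preceq q$, then $\tau(p)>\tau(q)$ for some temporal function $\tau$ \cite{Minguzzi}.
\item For a Cauchy temporal function, $\Gamma^{\sR}$ parametrises the set $\W$ of \emph{worldlines}, that is, of inextendible causal curves. The resulting Polish topology on $\W$ does not depend on the function \cite{Miller17}, and the maps $\ev_t$ are proper \cite[Lemma 18]{MEHH}.
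\end{enumerate}
Let $e_S(\gamma)$ be the unique point at which $\gamma\in\W$ meets $S$. Taking $\T_S$ in (G4) shows that $e_S:\W\to S$ is continuous and proper. Write $S\preceq S'$ if $e_S(\gamma)\preceq e_{S'}(\gamma)$ for every $\gamma$. A \emph{chain} is a subset of $\Sf$ totally ordered by $\preceq$. Every foliation is a chain.

\begin{definition}
Consider a family $\bmu=(\bmu_S)_{S\in\Sf}$ with $\bmu_S\in\Pf(S^N)$.
\begin{enumerate}[(i)]
\item It is \emph{causal} if $S\preceq S'$ implies $\bmu_S\preceq\bmu_{S'}$.
\item It is \emph{local} if, for all $S,S'\in\Sf$, the measures $\bmu_S$ and $\bmu_{S'}$ become equal when every particle position outside $S\cap S'$ is replaced by a fixed symbol $\dagger$.
\item A measure $\bsigma\in\Pf(\W^N)$ \emph{realises} $\bmu$ on $S$ if $(e_S)_\sharp\bsigma=\bmu_S$.
\end{enumerate}
\end{definition}

Locality is a no-signalling condition; compare the interaction locality of \cite{LT}. It imposes no explicit speed limit. It implies that
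\begin{equation}\label{eq:coh}
\mu^j_S(\Delta)=\mu^j_{S'}(\Delta)\qquad\text{for Borel }\Delta\subset S\cap S'.
\end{equation}
For $N=1$ it is equivalent to \eqref{eq:coh}, which is the coherence condition of \cite{DM}.

\begin{theorem}\label{thm:B}
For every $N\geq1$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item The family $\bmu$ is local.
\item The family $\bmu$ is causal.
\item For every chain $\Cf\subset\Sf$ there is $\bsigma\in\Pf(\W^N)$ which realises $\bmu$ on every $S\in\Cf$ and satisfies
\begin{equation}\label{eq:marg}
(e_R)_\sharp\sigma^j=\mu_R^j\qquad\text{for all }R\in\Sf\text{ and }j=1,\dots,N.
\end{equation}
\end{enumerate}
\end{theorem}

The proof rests on refining finite chains. The next lemma inserts between two hypersurfaces a third one, which follows a prescribed level set almost as far as the order permits.

\begin{lemma}\label{lem:insert}
Let $S\preceq S'$ in $\Sf$, let $r$ be a temporal function, and let $\delta>0$. There is $Q\in\Sf$ with $S\preceq Q\preceq S'$ which contains the three sets
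\[
S\cap\{r\geq\delta\},\qquad S'\cap\{r\leq-\delta\},\qquad\{r=0,\ \T_S\geq\delta,\ \T_{S'}\leq-\delta\}.
\]
\end{lemma}

\begin{proof}
Write $a:=\T_S$ and $b:=\T_{S'}$. Since $S\preceq S'$, we know that $a<0$ implies $b<0$, and that $b>0$ implies $a>0$. Choose smooth nondecreasing functions $f,\chi$ on $\sR$ such that
\begin{itemize}
\item $f(0)=0$, $f'(0)>0$ and $f=1$ on $[\delta,\infty)$;
\item $\chi=0$ on $(-\infty,-\delta]$, $\chi=1$ on $[\delta,\infty)$, $\chi'>0$ on $(-\delta,\delta)$ and $\chi(0)=\frac12$.
\end{itemize}
Define
\[
\Phi:=\chi(r)f(a)-(1-\chi(r))f(-b),\qquad Q:=\Phi^{-1}(0).
\]
The three inclusions follow by substitution. We have $\Phi<0$ where $a<0$, and $\Phi>0$ where $b>0$. Hence $a\geq0\geq b$ on $Q$. Consequently, on $Q$ all coefficients in
\[
d\Phi=\chi(r)f'(a)\,da+(1-\chi(r))f'(-b)\,db+\chi'(r)\big(f(a)+f(-b)\big)\,dr
\]
are nonnegative. At least one of them is positive:
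\begin{itemize}
\item if $\chi(r)=1$, then $a=0$ and the first is positive;
\item if $\chi(r)=0$, then $b=0$ and the second is positive;
\item otherwise the first is positive when $a=0$, and the third when $a>0$.
\end{itemize}
So $\nabla\Phi$ is past-directed timelike on $Q$, and $Q$ is a smooth spacelike hypersurface. Along an inextendible timelike curve, $\Phi$ passes from negative to positive values and has positive derivative at each zero. It therefore has exactly one zero. Thus $Q\in\Sf$, and $a\geq0\geq b$ on $Q$ gives $S\preceq Q\preceq S'$.
\end{proof}

Call $(x,y)\in S\times S'$ \emph{anchored} if either $x=y$ or neither point lies in $S\cap S'$. By (M1), applied over the common image measure, locality is equivalent to the following: any $\bmu_S$ and $\bmu_{S'}$ have a coupling under which all pairs $(x^j,y^j)$ are anchored.

An \emph{anchored path} along $S_0\preceq\dots\preceq S_n$ is a sequence $x_i\in S_i$ whose consecutive pairs are anchored. If $S\preceq Q\preceq S'$, then $S\cap S'\subset Q$. It follows that an anchored path restricts to an anchored path along any subchain.

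\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) $\Rightarrow$ (ii). Fix $S\preceq S'$. By (G3), the set $\{(x,y)\in\M^2:x\not\preceq y\}$ is covered by open sets of the form
\[
U=\{(x,y):\tau(x)>c,\ \tau(y)<c'\},
\]
where $\tau$ is temporal and $c>c'$. Countably many of them, $U_1,U_2,\dots$, suffice.

We claim that any finite chain $S=S_0\preceq\dots\preceq S_n=S'$ has a refinement along which no anchored path has its pair of endpoints in a given $U$. Choose $c=c_0>c_1>\dots>c_n=c'$. Insert $Q_i$ between $S_{i-1}$ and $S_i$ by Lemma \ref{lem:insert}, with
\[
r=\tau-\tfrac12(c_{i-1}+c_i),\qquad\delta=\tfrac12(c_{i-1}-c_i).
\]
Let $x_{i-1},z_i,x_i$ be the points of an anchored path on $S_{i-1},Q_i,S_i$. If $\tau(x_{i-1})\geq c_{i-1}$, then $x_{i-1}\in Q_i$, so $z_i=x_{i-1}$. If $\tau(x_i)\leq c_i$, then likewise $z_i=x_i$. These two inequalities cannot both hold. By induction, $\tau(x_0)>c$ implies $\tau(x_n)>c'$, which proves the claim.

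Refine successively for $U_1,\dots,U_k$. Each refinement preserves what the earlier ones achieved, since anchored paths restrict. Glue anchored couplings along the final chain. This gives a coupling of $\bmu_S$ and $\bmu_{S'}$ under which $(x^j,y^j)\notin U_1\cup\dots\cup U_k$ almost surely, for all $j$. The set of couplings is narrowly compact and the $U_l$ are open. Any limit point as $k\to\infty$ is therefore a causal coupling.

(ii) $\Rightarrow$ (i). Let $S,S'$ be arbitrary, and put $a:=\T_S$, $b:=\T_{S'}$. The function $1-e^{-ka}-e^{-kb}$ is temporal and changes sign along every worldline. Its zero set $Q_k$ thus belongs to $\Sf$. On $Q_k$ we have $0<\min(a,b)\leq(\ln2)/k$. In particular, $S\preceq Q_k$ and $S'\preceq Q_k$.

Glue causal couplings over $\bmu_{Q_k}$. We obtain laws of triples $(\bx,\bz,\by)\in S^N\times Q_k^N\times(S')^N$ with $\bx\preceq\bz$ and $\by\preceq\bz$. These laws are tight, since $J^+(K)\cap\{\min(a,b)\leq1\}$ is compact for compact $K$, by (G2). Under a limit point, $\bx$ and $\by$ have laws $\bmu_S$ and $\bmu_{S'}$, and almost surely
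\[
x^j\preceq z^j,\qquad y^j\preceq z^j,\qquad\min(a(z^j),b(z^j))\leq0 .
\]
If $x^j\in S\cap S'$, these relations force $z^j=x^j$. Then $y^j\preceq x^j$ with both points in $S'$, so $y^j=x^j$. The case $y^j\in S\cap S'$ is symmetric. Hence all pairs $(x^j,y^j)$ are anchored.

(i) and (ii) $\Rightarrow$ (iii). \textbf{Step 1. Finite chains.} The family can be realised on any finite chain. Indeed, glue causal couplings by (M1), note that each causal chain of events lies on a worldline, and apply (M2).

\textbf{Step 2. One more hypersurface.} Fix a nonempty finite chain $\Df$, a hypersurface $R\in\Sf$ and $\varepsilon>0$. We construct a finite chain $\Df'\supset\Df$ such that every $\bsigma$ realising $\bmu$ on $\Df'$ satisfies
\begin{equation}\label{eq:approx}
\Big|\int h\,d(e_R)_\sharp\sigma^j-\int h\,d\mu_R^j\Big|\leq\varepsilon\qquad\text{for all }h\in C(R,[0,1])\text{ and all }j.
\end{equation}
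Take a compact $L\subset R$ with $\mu^j_R(L)>1-\varepsilon$ for all $j$. Let $S$ be the first element of $\Df$ and $S'$ the last. Add to $\Df$ a very negative level of $\T_S$ and a very positive level of $\T_{S'}$. We obtain a chain $S_0\preceq\dots\preceq S_n$ with $L\subset I^+(S_0)\cap I^-(S_n)$. As $\delta\downarrow0$, the sets
\[
L_\delta:=R\cap\Big(\bigcup_{i=0}^nS_i\ \cup\ \bigcup_{i=1}^n\{\T_{S_{i-1}}\geq\delta,\ \T_{S_i}\leq-\delta\}\Big)
\]
increase to a set containing $L$. Fix $\delta$ such that $\mu^j_R(L_\delta)>1-\varepsilon$ for all $j$. Apply Lemma \ref{lem:insert} with $r=\T_R$ between each $S_{i-1}$ and $S_i$. The members of the resulting chain $\Df'$ cover $L_\delta$.

Let $\bsigma$ realise $\bmu$ on $\Df'$. Take $Q\in\Df'$ and a Borel set $\Delta\subset Q\cap R$. Both $e_R^{-1}(\Delta)$ and $e_Q^{-1}(\Delta)$ consist of the worldlines which meet $\Delta$. Using \eqref{eq:coh}, we get
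\[
\sigma^j(e_R^{-1}(\Delta))=\sigma^j(e_Q^{-1}(\Delta))=\mu_Q^j(\Delta)=\mu_R^j(\Delta).
\]
Thus the probability measures $(e_R)_\sharp\sigma^j$ and $\mu_R^j$ have the same restriction to $L_\delta$. This gives \eqref{eq:approx}.

\textbf{Step 3. Compactness.} We may assume that $\Cf$ contains some $S_*$. The measures realising $\bmu$ on $S_*$ form a compact set, because $e_{S_*}$ is continuous and proper. Realising $\bmu$ on a given $S\in\Cf$ is a closed condition. So is \eqref{eq:approx}, for each pair $(R,\varepsilon)$.

Any finitely many of these conditions can be met together. To see this, start with $S_*$ and the relevant members of $\Cf$, apply Step 2 once for each pair $(R,\varepsilon)$, and finish with Step 1. By compactness, some $\bsigma$ meets all the conditions, and it satisfies (iii).

(iii) $\Rightarrow$ (ii). Given $S\preceq S'$, take $\Cf=\{S,S'\}$. Then $(e_S,e_{S'})_\sharp\bsigma$ is a causal coupling.
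\end{proof}

\subsection{One particle and its current}

By a \emph{current} we mean a linear functional on smooth compactly supported one-forms.

\begin{corollary}\label{cor:current}
A family $\mu_S\in\Pf(S)$, $S\in\Sf$, satisfies \eqref{eq:coh} if and only if a single $\sigma\in\Pf(\W)$ realises it on every $S\in\Sf$. In that case there is a unique current $\mathcal J$ such that
\begin{equation}\label{eq:flux}
\mathcal J(\varphi\,d\T)=\int_\sR\int\varphi\,d\mu_{\T^{-1}(t)}\,dt
\end{equation}
for all $\varphi\in C_c^\infty(\M)$ and all Cauchy temporal functions $\T$. This current is conserved: $\mathcal J(d\varphi)=0$. It is also causal: $\mathcal J(\theta)\geq0$ whenever $\theta$ is nonnegative on future-directed causal vectors.
\end{corollary}

\begin{proof}
The equivalence is Theorem \ref{thm:B} for $N=1$. Every smooth compactly supported one-form is a finite sum of forms $\varphi\,d\psi$ with $\varphi,\psi\in C_c^\infty(\M)$. If $\T$ is Cauchy temporal, then so is $\T+\varepsilon\psi$ for small $\varepsilon>0$, and
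\[
\varepsilon\,\varphi\,d\psi=\varphi\,d(\T+\varepsilon\psi)-\varphi\,d\T .
\]
The forms in \eqref{eq:flux} therefore span all smooth compactly supported one-forms. This gives uniqueness.

Worldlines are locally Lipschitz, so they can be integrated against one-forms. The function
\[
\gamma\mapsto\int_\gamma\varphi\,d\T=\int_\sR\varphi\big(e_{\T^{-1}(t)}(\gamma)\big)\,dt
\]
is bounded and continuous on $\W$. Hence $\mathcal J(\theta):=\int_\W\big(\int_\gamma\theta\big)\,d\sigma(\gamma)$ is well defined, and it satisfies \eqref{eq:flux}. Conservation and causality hold for each worldline, and therefore for $\mathcal J$.
\end{proof}

In particular, for any localisation observable in the sense of \cite{DM} and any state, the detection probabilities on the hypersurfaces in $\Sf$ come from a random worldline and from a unique conserved current.

\subsection{Several particles and Bell correlations}

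For $N\geq2$ it is natural to ask whether one measure can realise a local family everywhere. It cannot, and the next theorem shows that Theorem \ref{thm:B} (iii) is optimal. Part (i) uses the correlations of Popescu and Rohrlich \cite{PR}.

\begin{theorem}\label{thm:C}
Let $\M$ be globally hyperbolic and let $N\geq2$.
\begin{enumerate}[(i)]
\item For any two distinct foliations there is a local family such that no $\bsigma\in\Pf(\W^N)$ reproduces the joint law of the first two particles on all leaves of both.
\item For every $k\geq1$ there is a local family which can be realised simultaneously on any $k$ hypersurfaces, but not on all of $\Sf$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Step 1. Families built from correlation matrices.} Take events $o_0\ll\dots\ll o_m$. Join $o_{i-1}$ to $o_i$ by two timelike arcs, labelled $\pm1$, which meet only at their endpoints. We call this pair the $i$-th \emph{bead}. Attach a past-inextendible causal ray at $o_0$ and a future-inextendible one at $o_m$. The resulting closed set, a \emph{necklace}, contains exactly $2^m$ worldlines $\lambda_a$, where $a\in\{\pm1\}^m$ lists the arcs used.

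For $S\in\Sf$, let $i(S)-1$ be the number of the events $o_1,\dots,o_{m-1}$ lying in $I^-(S)$. Then $e_S(\lambda_a)$ depends only on $a_{i(S)}$. Say that $S$ \emph{cuts} the $i$-th bead if $o_{i-1}\in I^-(S)$ and $o_i\in I^+(S)$. In that case $i(S)=i$, and $e_S(\lambda_a)$ determines $a_i$.

Take a second necklace, with events $o_j'$, worldlines $\lambda_b'$ and index $j(S)$. Keep the remaining $N-2$ particles on a fixed worldline. Given a matrix $C\in[-1,1]^{m\times m}$, define $\bmu_S$ by placing the first two particles at $e_S(\lambda_a)$ and $e_S(\lambda'_b)$, where the random signs satisfy
\begin{equation}\label{eq:box}
\sE[a_i]=\sE[b_j]=0,\qquad\sE[a_ib_j]=C_{ij}
\end{equation}
for $(i,j)=(i(S),j(S))$. These conditions determine the law of $(a_i,b_j)$, so $\bmu_S$ is well defined.

Condition \eqref{eq:box} can be met for any two pairs $(i,j)$ at once. If the pairs share a sign, glue over it, and otherwise take them independent. Hence any two hypersurfaces admit a common realisation $\bsigma$. The coupling $(e_S,e_{S'})_\sharp\bsigma$ is anchored, so the family is local.

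Conversely, suppose that $\bsigma$ reproduces the law of the first two particles on a whole foliation. Almost surely their worldlines lie in the respective necklaces at all rational times, hence at all times. So they equal $\lambda_a$ and $\lambda'_b$ for some random $a,b$. If $\bsigma$ also reproduces that law on a hypersurface cutting the beads $i$ and $j$, then $\sE[a_ib_j]=C_{ij}$.

\textbf{Step 2. Proof of (i).} Let the foliations be given by $\T$ and $\T'$. Since they differ, $\T'$ is not constant on some level set of $\T$. Pick two points of that level set with different values of $\T'$, and move the one with the smaller value slightly to the future. We obtain events $p,q$ with
\[
\T(p)<\T(q),\qquad\T'(q)<\T'(p).
\]
Choose three levels of $\T$: one below $\T(p)$, one between $\T(p)$ and $\T(q)$, and one above $\T(q)$. Choose also a level of $\T'$ between $\T'(q)$ and $\T'(p)$. Take $m=2$, $o_1=p$ and $o_1'=q$. Put $o_0,o_0'$ in the past, and $o_2,o_2'$ in the future, of all four hypersurfaces. These cut the pairs of beads $(1,1)$, $(2,1)$, $(2,2)$ and $(1,2)$, respectively.

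Let $C_{11}=C_{12}=C_{21}=1$ and $C_{22}=-1$. A measure $\bsigma$ as in (i) would give, almost surely, $a_1b_1=a_1b_2=a_2b_1=1$ and $a_2b_2=-1$. This is impossible.

\textbf{Step 3. Proof of (ii).} Let $m>k^2$ be a power of two. Let $H$ be an $m\times m$ Hadamard matrix, so that $H_{ij}=\pm1$ and $H^{\mathsf T}H=m\mathbf 1$. Put $C:=H/k$.

Fix a Cauchy temporal function $\T$ and distinct events $p,q\in\T^{-1}(0)$. Take $\psi,\psi'\in C_c^\infty(\M)$ with disjoint supports, equal to $1$ near $p$ and near $q$ respectively. There is $\varepsilon>0$ such that $\T-s\psi-s'\psi'$ is Cauchy temporal for $|s|,|s'|<\varepsilon$. Place the events $o_i$ in $\{\psi=1,\ |\T|<\varepsilon\}$ and the events $o_j'$ in $\{\psi'=1,\ |\T|<\varepsilon\}$. Every pair of beads is then cut by the zero set of one of these functions.

Any $k$ hypersurfaces involve at most $k$ distinct pairs $(i,j)$. Select each of these pairs with probability $1/k$, and draw $(a,b)$ uniformly subject to $a_ib_j=H_{ij}$ for the selected pair. With the remaining probability, draw $(a,b)$ uniformly. Then \eqref{eq:box} holds for all the pairs involved, which gives a common realisation.

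A realisation on all of $\Sf$ would give $\sE[a_ib_j]=H_{ij}/k$ for all $i,j$. Since $H$ has operator norm $\sqrt m$, we would obtain
\[
\frac{m^2}{k}=\sE[a^{\mathsf T}Hb]\leq m^{3/2}.
\]
This contradicts $m>k^2$.
\end{proof}

By the compactness argument in the proof of Theorem \ref{thm:B}, a family which can be realised on every finite subset of $\Sf$ can be realised on all of $\Sf$. An obstruction is therefore always finite. Part (ii) shows that for $N\geq2$ its size admits no bound, whereas for $N=1$ it is enough to test pairs of hypersurfaces.

\section{Outlook}

Theorem \ref{thm:A} identifies the spacetimes and time functions for which the lifting theorem holds, with one case left open. For a single particle in two dimensions, countability of the break times is sufficient but not necessary, and we do not know the exact criterion.

We have used the ordinary causal relation throughout. Replacing it by the Sorkin--Woolgar relation, as also proposed in \cite{MEHH}, admits more evolutions. The counterexamples of Theorem \ref{thm:A} (ii) remain valid, but the positive part would require a new argument.

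Finally, Theorem \ref{thm:B} uses curved hypersurfaces in an essential way. In Minkowski spacetime one may prescribe measures only on spacelike hyperplanes, subject to the causality condition studied in \cite{Cas,DM}. Whether such one-particle data always come from a single worldline measure is not decided by our results.

\end{document}
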